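\documentclass[prb,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Jn}{J_{\rm nn}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{The Highest Ordering Temperature of the Dipolar Spin Ice Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove matching upper and lower bounds on the highest temperature at which the dipolar spin ice model can order in an applied field. The dipole-dipole interaction, of strength $D$, is not truncated, and the nearest neighbor exchange $\Jn\ge0$ is arbitrary. If $Te^{-2\Jn/T}>96D$, there is no long-range order in any field. If $Te^{-2\Jn/T}\le cD$, with $c>0$ an absolute constant, a saturating $[110]$ field produces long-range ${\bf q}=X$ order. The highest ordering temperature therefore obeys $2\Jn/T_{\max}=\ln(\Jn/D)-\ln\ln(\Jn/D)+O(1)$ at large $\Jn/D$. In the same limit we establish a spin ice regime in zero field, in which the ice rules hold almost everywhere, the residual entropy is retained, and no order is present. The results do not cover antiferromagnetic exchange or the zero-field ordering transition.
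\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spin Ice}

In a frustrated magnet, the strength of the interactions can be a poor guide to the temperature at which order appears. Spin ice is a simple example.\cite{Harris} Its Ising moments sit on the corner-sharing tetrahedra of the pyrochlore lattice and point along local $\langle111\rangle$ axes. Ferromagnetic coupling between neighbors favors two spins pointing into each tetrahedron and two pointing out. These {\it ice rules} leave an entropy close to Pauling's estimate\cite{Pauling} of $\frac12\ln\frac32$ per spin, as observed in Dy$_2$Ti$_2$O$_7$.\cite{Ramirez}

\subsection{Dipolar Spin Ice}

The moments also interact as magnetic dipoles. We write ${\bf S}_i=\sigma_i\hat z_i$ with $\sigma_i=\pm1$, and set $k_{\rm B}=1$. The dipolar spin ice model\cite{Hertog,MEHG} on a periodic cell of $N$ spins is
\begin{equation}
H=\Jn\sum_{\langle ij\rangle}\sigma_i\sigma_j+\frac12\sum_{i,j}U_{ij}\sigma_i\sigma_j-\sum_ih_i\sigma_i ,
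\qquad
U_{ij}=-Dr_{\rm nn}^3(\hat z_i\cdot\nabla)(\hat z_j\cdot\nabla)G({\bf r}_i-{\bf r}_j)\quad(i\ne j).
\label{H}
\end{equation}
Here $G$ is the Ewald sum of $1/r$ with no boundary term, $D_{\rm nn}=5D/3$ is the dipolar coupling of nearest neighbors, and $h_i={\bf h}\cdot\hat z_i$ in a uniform field. The diagonal of $U$ only shifts the energy by a constant. Throughout, we assume $\Jn\ge0$. This range runs from the purely dipolar model to the nearest neighbor model.

If $k_t$ spins of tetrahedron $t$ have $\sigma_i=1$, the exchange gives that tetrahedron a Boltzmann weight proportional to
\begin{equation}
z^{(k_t-2)^2},\qquad z=e^{-2\Jn/T}.
\end{equation}
Thus $z$ is the fugacity of an ice-rule defect. The dipolar term is not absolutely summable, and it splits the ice states. Two questions arise:
\begin{enumerate}
\item In the thermodynamic limit, is there a range of temperatures in which the ice rules hold and the dipolar interaction nevertheless produces no order?
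\item Up to what temperature can the dipolar interaction produce order if a field is allowed to help it?
\end{enumerate}

\subsection{Long Range Order in Zero and Applied Field}

Melko, Enjalran, den Hertog and Gingras\cite{MEHG,MHG} studied both questions numerically. In zero field they found a spin ice regime that ends in a first order transition at $T\approx0.08D_{\rm nn}$. This lies far below the mean-field temperature, which is about $2\Jn+3.16D$. The weak splitting of the ice states was later explained by projective equivalence\cite{Isakov} and by the dumbbell picture.\cite{CMS}

A strong $[110]$ field polarizes half of the spins, the $\alpha$ chains, and does not couple to the others, the $\beta$ chains. Hiroi {\it et al.}\cite{Hiroi} suggested that frustration prevents the $\beta$ chains from ordering. Simulations instead show antiferromagnetic ${\bf q}=X$ order of these chains, at a temperature several times the zero-field one.\cite{MEHG,Yoshida,Ruff} McClarty {\it et al.}\cite{McClarty} showed that perfectly polarized chains interact only through exponentially small couplings. At $T>0$, however, the chains contain kinks, which are magnetic charges with a Coulomb interaction. As far as we know, neither the disordered ice regime nor the field-induced order has been proved in the published literature on Eq.~(\ref{H}).

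Rigorous results exist for two related problems. The model with $D=0$ is an Ising antiferromagnet on a line graph, which has no phase transition and has bounded correlation sums.\cite{Wagner,BCR,DHJM,CLV,CCZ} Dipoles on the simple cubic lattice order at low temperature.\cite{FILS,FS,Giuliani} The proofs of the latter fact use reflection positivity in every direction, which the $\beta$ chains do not have.

\subsection{The Ordering Scale of Dipolar Spin Ice}

We show that the single combination $Tz/D$ controls both questions.

\begin{theorem}\label{t1}
Suppose that $Tz>96D$. Then for every cell, all site-dependent fields $h_i$ and all real $f_i$,
\begin{equation}
\Var\Big(\sum_if_i\sigma_i\Big)\le\frac{4}{z-96D/T}\sum_if_i^2 .
\label{var}
\end{equation}
Further, let $F=\sum_iF_i$, where $|F_i|\le1$ and $F_i$ depends only on spins within a fixed distance of site $i$. Then $\Var F\le CN$, with $C$ independent of the cell and the fields.
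\end{theorem}

We say that the model {\it orders} if some quantity $N^{-1}\sum_if_i\sigma_i$ with $|f_i|\le1$ responds by a nonzero amount to an infinitesimal conjugate field, in the limit $N\to\infty$ along some sequence of cells. Eq.~(\ref{var}) excludes this, because it bounds the susceptibility uniformly in the fields. The second part of the theorem also excludes order in composite local quantities, such as bond energies.

\begin{theorem}\label{t2}
There is an absolute constant $c>0$ such that the model orders in a saturating $[110]$ field whenever $Tz\le cD$. The spontaneous ${\bf q}=X$ order parameter of the $\beta$ chains is then at least $1/2$.
\end{theorem}

``Saturating'' means that $|{\bf h}|\to\infty$ is taken first. Theorem~\ref{t1} holds in this limit too, since its bounds do not depend on the field.

Let $T_{\max}$ be the supremum of the temperatures at which the model orders in some uniform field, finite or saturating. The function $Te^{-2\Jn/T}$ increases with $T$, so the two theorems give
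\begin{equation}
cD\le T_{\max}\,e^{-2\Jn/T_{\max}}\le96D\qquad\text{for every }\Jn\ge0 .
\label{main}
\end{equation}
In terms of $y=2\Jn/T_{\max}$, this says that $ye^y$ lies between two constant multiples of $\Jn/D$. Hence
\begin{equation}
\frac{2\Jn}{T_{\max}}=\ln\frac{\Jn}{D}-\ln\ln\frac{\Jn}{D}+O(1),\qquad \Jn/D\to\infty .
\label{asym}
\end{equation}
This answers question 2. The same form appears in the mean-field treatment of weakly coupled Ising chains.\cite{SIP} Eq.~(\ref{main}) shows that it is correct for the $\beta$ chains, and that no other field does better than a constant factor in $Tz$.

The next theorem answers question 1 at large $\Jn/D$. Let $s_{\rm ice}$ be $N^{-1}$ times the logarithm of the number of ice states of the cell.

\begin{theorem}\label{t3}
Let $h_i=0$ and $96D/T<z\le1/e$. Then there is no long-range order, the mean fraction of tetrahedra that break the ice rules is at most $5z$, and the entropy per spin satisfies
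\begin{equation}
s_{\rm ice}-z/8\le s\le s_{\rm ice}+4z\ln(1/z).
\end{equation}
\end{theorem}

This temperature window is nonempty once $\Jn>131D$. At its lower end, $z\to0$ as $\Jn/D\to\infty$.

\subsection{Outline}

Section~\ref{nn} bounds the correlations of the nearest neighbor model in arbitrary fields. Section~\ref{none} adds the dipolar interaction and proves Theorem~\ref{t1}. Section~\ref{ice} proves Theorem~\ref{t3}. Section~\ref{field} treats the $[110]$ field and proves Theorem~\ref{t2}. We discuss the limits of the results in Section~\ref{concl}. The appendixes contain the properties of the Ewald sum, a calculation on a single tetrahedron, and the couplings between chains.

\section{The Nearest Neighbor Model in Arbitrary Fields}
\label{nn}

In this section $D=0$. We use Asano--Ruelle contraction\cite{Asano} to find a region free of zeros of the partition function, and then convert that region into a bound on correlations, as in Refs.~\onlinecite{CLV,AASV}. For Eq.~(\ref{main}) we need a bound of order exactly $1/z$, uniform in the fields. This comes from the following lemma, proved in Appendix~\ref{apP}.

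\begin{lemma}\label{l1}
Let $0<z<1$, and define $\theta\in(0,\pi/2)$ by $\sin\theta=2z/5$. The polynomial
\begin{equation}
P(y_1,y_2,y_3,y_4)=\sum_{I\subset\{1,2,3,4\}}z^{(|I|-2)^2}\prod_{i\in I}y_i
\end{equation}
does not vanish when every $y_i$ lies in the sector $\mathcal S=\{y\neq0:|\arg y|<\pi/2+\theta\}$.
\end{lemma}

\begin{lemma}\label{l2}
For $D=0$, all real fields and every site $i$,
\begin{equation}
\sum_j|\Cov(\sigma_i,\sigma_j)|\le\chi\,\Var\,\sigma_i,\qquad\chi=4/z .
\label{row}
\end{equation}
The same bound holds when any set of spins is held fixed.
\end{lemma}

\begin{proof}
For $z=1$ the spins are independent, so let $z<1$. With $\lambda_i=e^{2h_i/T}$, the partition function is proportional to
\[
Z_0(\lambda)=\sum_\sigma\prod_tz^{(k_t-2)^2}\prod_{i:\,\sigma_i=1}\lambda_i .
\]
Start from the product of one copy of $P$ for each tetrahedron. Each site then carries two variables $y,y'$, in which the product has the form $a_0+a_1y+a_2y'+a_3yy'$. Replacing this by $a_0+a_3\lambda$, at one site after another, produces $Z_0$.

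We claim that after each step the polynomial is nonzero when the remaining $y$'s lie in $\mathcal S$ and the $\lambda$'s satisfy $|\arg\lambda|<2\theta$. Suppose that this holds before a step. The coefficient $a_0$ is the limit $y,y'\to0$ of nonvanishing functions, and it is positive at positive arguments. By Hurwitz's theorem, it never vanishes. This settles the case $a_3=0$.

If $a_3\ne0$, put $y=y'$. Both roots of $a_0+(a_1+a_2)y+a_3y^2$ are nonzero and lie within an angle $\pi/2-\theta$ of the negative axis. Their product $a_0/a_3$ therefore satisfies $|\arg(a_0/a_3)|\le\pi-2\theta$. Hence $a_0+a_3\lambda\neq0$ for $|\arg\lambda|<2\theta$, which proves the claim.

Now write $Z_0=Z^-+\lambda_iZ^+$. By Hurwitz's theorem again, $Z^\pm\neq0$ when all $|\arg\lambda_j|<2\theta$. By the claim, $u=\ln(Z^+/Z^-)$ satisfies $|{\rm Im}\,u|\le\pi-2\theta$ there.

Fix positive $\lambda_j$, and replace each by $\lambda_je^{\pm\zeta}$ with any choice of signs. Then $u$ maps the strip $|{\rm Im}\,\zeta|<2\theta$ into the strip $|{\rm Im}\,u|\le\pi-2\theta$, and it is real at $\zeta=0$. The Schwarz lemma gives $|du/d\zeta|\le(\pi-2\theta)/2\theta$ at $\zeta=0$. Choosing the signs suitably,
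\[
\sum_{j\ne i}\Big|\frac{\partial u}{\partial\ln\lambda_j}\Big|\le\frac{\pi}{2\theta}-1 .
\]
Since $\langle\sigma_i\rangle=\tanh\frac12(u+\ln\lambda_i)$, we have $\Cov(\sigma_i,\sigma_j)=\Var\,\sigma_i\;\partial u/\partial\ln\lambda_j$ for $j\neq i$. Finally, $\pi/2\theta\le5\pi/4z<4/z$. Fixed spins are obtained by letting their fields tend to $\pm\infty$.
\end{proof}

The inequality $2|f_if_j|\le f_i^2+f_j^2$ turns Eq.~(\ref{row}) into
\begin{equation}
\Var\Big(\sum_if_i\sigma_i\Big)\le\chi\sum_if_i^2\,\Var\,\sigma_i .
\label{quad}
\end{equation}
For any observable $F$, we apply the Cauchy--Schwarz inequality to the covariance of $F$ with $\sum_i\sigma_i\Cov(F,\sigma_i)/\Var\,\sigma_i$. Together with Eq.~(\ref{quad}), this gives
\begin{equation}
\sum_i\frac{\Cov(F,\sigma_i)^2}{\Var\,\sigma_i}\le\chi\,\Var F ,
\label{dual}
\end{equation}
where the sum runs over the spins that are not held fixed.

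Next we show that $\Var F\le CN$, uniformly in the fields, when $F$ is a sum of local terms as in Theorem~\ref{t1}. We follow the local-to-global argument of Ref.~\onlinecite{ALO}. Reveal the spins one at a time in uniformly random order, and let $v_k$ be the mean conditional variance of $F$ when $k$ spins remain hidden. Revealing $\sigma_i$ lowers the conditional variance, on average, by the $i$th term of Eq.~(\ref{dual}) for the conditioned measure. Hence $v_{k-1}\ge(1-\chi/k)v_k$. For fixed $p\in(0,1)$ and large $N$, it follows that
\[
\Var F=v_N\le p^{-2\chi}\,v_{\lceil pN\rceil}.
\]

Link two hidden spins if they are neighbors or occur in a common $F_i$. Given the revealed spins, the linked clusters are independent, and $F$ is a sum of contributions from single clusters. The conditional variance is therefore at most a constant times the sum of the squared cluster sizes. A given set of $j$ sites is hidden with probability at most $(2p)^j$, and the number of linked sets of size $j$ through a given site is at most exponential in $j$. For small enough $p$, we obtain $v_{\lceil pN\rceil}\le CN$.

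\section{Absence of Long Range Order in the Dipolar Model}
\label{none}

Although the dipolar interaction is not absolutely summable, it is bounded as a matrix. Appendix~\ref{apE} shows that, for a suitable choice of the diagonal,
\begin{equation}
0\le U\le24D .
\label{Ubound}
\end{equation}
This allows us to use the Gaussian decoupling of Bauerschmidt and Bodineau.\cite{BB}

\begin{proof}[Proof of Theorem~\ref{t1}]
Put $w=24D/T$ and $W=(24D-U)/T$, so that $0\le W\le w$ and $w\chi<1$. Up to a constant factor,
\[
e^{-\sigma\cdot U\sigma/2T}=e^{\sigma\cdot W\sigma/2}=\int d^N\!\phi\;e^{-|\phi|^2/2+\sigma\cdot W^{1/2}\phi}.
\]
The Gibbs measure is thus a mixture, over $\phi$, of nearest neighbor models with the additional fields $TW^{1/2}\phi$. We denote averages in those models by a subscript $\phi$.

The mixing density is $\nu(\phi)\propto e^{-|\phi|^2/2}Z_\phi$, where $Z_\phi$ is the partition function of the corresponding nearest neighbor model. The Hessian of $-\ln\nu$ equals $1-W^{1/2}\Cov_\phi(\sigma,\sigma)W^{1/2}$. By Eq.~(\ref{quad}), it is at least $1-w\chi$ for every $\phi$. The Brascamp--Lieb inequality\cite{BL} therefore gives
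\[
\Var_\nu\,g\le\frac{1}{1-w\chi}\int\nu\,|\nabla g|^2 .
\]

We take $g=\langle F\rangle_\phi$. Then $\nabla g=W^{1/2}\Cov_\phi(\sigma,F)$, and Eq.~(\ref{dual}) gives $|\nabla g|^2\le w\chi\,\Var_\phi F$. Consequently
\begin{equation}
\Var F=\int\nu\,\Var_\phi F+\Var_\nu\,g\le\frac{\sup_\phi\Var_\phi F}{1-w\chi}.
\end{equation}
Both statements now follow from the bounds of Section~\ref{nn}.
\end{proof}

Only the width of the spectrum of $U$ enters this proof. Additional couplings whose matrix has spectral width $\Delta$, such as further neighbor or random exchange, simply replace $24D$ by $24D+\Delta$.

\section{The Spin Ice Regime}
\label{ice}

\begin{proof}[Proof of Theorem~\ref{t3}]
The absence of order is Theorem~\ref{t1}. For the other statements, let $Z_0(z)=\sum_\sigma\prod_tz^{(k_t-2)^2}$, so that $Z_0(0)=e^{Ns_{\rm ice}}$. We use an expansion of the type introduced by Nagle.\cite{Nagle} The weight of one tetrahedron equals $\sum_{I\subset t}x_{|I|}\prod_{i\in I}\sigma_i$, where
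\[
x_0=\frac{3+4z+z^4}{8},\qquad x_2=-\frac{1-z^4}{8},\qquad x_4=\frac{3-4z+z^4}{8},\qquad x_1=x_3=0 .
\]
Summing over the spins gives $2^N$ times a sum over the even subgraphs of the diamond lattice, with a factor $x_d$ for each vertex of degree $d$.

Let $n_d$ be the number of vertices of degree $d$. The subgraph has $n_2+2n_4$ edges, and this number is even because the lattice is bipartite. So $n_2$ is even, and every term is nonnegative. For $0\le z\le1$ we have $|x_d(z)|\le(1+5z/3)|x_d(0)|$, and there are $N/2$ tetrahedra. Therefore
\begin{equation}
s_{\rm ice}\le N^{-1}\ln Z_0(z)\le s_{\rm ice}+5z/6 .
\label{Z0}
\end{equation}

By Eq.~(\ref{Ubound}), the dipolar energy lies between $0$ and $12DN$, and by assumption $12D/T<z/8$. Let $n=N^{-1}\sum_t\langle(k_t-2)^2\rangle$. Jensen's inequality gives
\[
e^{nN}\le\big\langle e^{\sum_t(k_t-2)^2}\big\rangle\le e^{zN/8}\,Z_0(ez)/Z_0(z).
\]
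By Eq.~(\ref{Z0}), $n\le z/8+5ez/6<5z/2$. The fraction of tetrahedra that break the ice rules is at most $2n<5z$.

In this normalization the energy is nonnegative. Hence $s\ge N^{-1}\ln Z\ge s_{\rm ice}-z/8$. The Gibbs variational principle for the nearest neighbor model gives $s\le N^{-1}\ln Z_0(z)+n\ln(1/z)$. Since $\ln(1/z)\ge1$, this is at most $s_{\rm ice}+4z\ln(1/z)$.
\end{proof}

Keeping only the empty subgraph at $z=0$ recovers Pauling's value as a lower bound, $s_{\rm ice}\ge\frac12\ln\frac32$.

\section{Dipolar Spin Ice in a [110] Field}
\label{field}

The proof of Theorem~\ref{t2} is a Peierls argument in the plane perpendicular to the $\beta$ chains. The usual step of reversing all spins inside a contour is not suitable. It would reverse the charges of the enclosed kinks, and we have no useful bound on the resulting change in Coulomb energy. We instead {\it translate} the interior by one chain spacing, which exchanges the two ordered states and preserves the charges. Comparing two opposite translations cancels the leading change in Coulomb energy. This last device is borrowed from Pfister's proof of the Mermin--Wagner theorem.\cite{Pfister}

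\subsection{The $\beta$ Chains}

We set $r_{\rm nn}=1$ and take the axes $X,Y,Z$ along $[1\bar10]$, $[110]$ and $[001]$. The $\beta$ chain with label $x\in\mathbb Z^2$ lies at $(Y,Z)=(x_1+x_2,\sqrt2(x_1-x_2))$. Its spins sit at $X=n+\frac12$ and are
\begin{equation}
{\bf S}_{x,n}=\tau_{x,n}\Big(\sqrt{2/3},\,0,\,(-1)^n\varepsilon_x/\sqrt3\Big),\qquad \varepsilon_x=(-1)^{x_1+x_2},\quad\tau_{x,n}=\pm1 .
\end{equation}
We use the cell with periods $(L,0,0)$ and $(0,L,\pm\sqrt2L)$, with $L$ even. Then $x\in\mathbb Z_L^2$ and $n\in\mathbb Z_L$. We write $e_1=(1,0)$ and $|x|=\max(|x_1|,|x_2|)$.

The saturating field fixes each $\alpha$ spin with a positive $Y$ component. These spins do not act on the $\beta$ spins, as noted in Ref.~\onlinecite{Yoshida}. To see this, reflect in the plane of constant $Y$ through a given $\beta$ spin, with $(S_X,S_Y,S_Z)\to(-S_X,S_Y,-S_Z)$. This preserves the interactions and the $\alpha$ configuration, but reverses that spin. We are left with
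\begin{equation}
H_\beta=-\Jn\sum_{x,n}\tau_{x,n}\tau_{x,n+1}+\tfrac12\,\tau\cdot U\tau .
\end{equation}
The two ${\bf q}=X$ states are $\tau_{x,n}=\pm\varepsilon_x$, and the order parameter is $\Psi=L^{-3}\sum_{x,n}\varepsilon_x\tau_{x,n}$. The shift $(\cT\tau)_{x,n}=\tau_{x-e_1,n-1}$ is the lattice translation by $(1,1,\sqrt2)$. It commutes with $U$ and reverses $\Psi$.

We separate each chain into its mean and the remainder,
\[
\tau_{x,n}=\varepsilon_xs_x+\eta_{x,n},\qquad\sum_n\eta_{x,n}=0 .
\]
A chain without kinks is called {\it polarized}. It has $s_x=\pm1$ and $\eta_{x,n}=0$. Appendix~\ref{apJ} shows that, with a suitable diagonal of $U$,
\begin{equation}
\tfrac12\,\tau\cdot U\tau=L\,E(s)+\tfrac12\,\eta\cdot U\eta,\qquad
E(s)=-\frac12\sum_{x\in\mathbb Z_L^2}\;\sum_{v\in\mathbb Z^2\setminus\{0\}}\cJ(v)\,s_xs_{x+v}.
\label{split}
\end{equation}
The coupling $\cJ$ is even, is symmetric under $v_1\leftrightarrow v_2$, and decays exponentially. It also satisfies
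\begin{equation}
2\cJ(e_1)-{\sum_v}'\,|v_1|\,|\cJ(v)|\ge D/40 ,
\label{dom}
\end{equation}
where the prime omits the origin and its four nearest neighbors.

\subsection{Reflection Positivity and the Density of Kinks}

We shall choose integers $r$, $R$ and $\ell$, with $r\ge1$ and $R\ge r+10$, and take $L$ to be a large multiple of $2\ell$. Until the last step, every chain outside the box $\Lambda=\{|x|\le L/2-R-3\}$ is pinned to $\tau_{x,n}=\varepsilon_x$.

The planes of integer $X$ contain no $\beta$ spins. The Gibbs measure is reflection positive under $\tau_{x,n}\to\tau_{x,-1-n}$ and its translates. For the exchange this holds because $\Jn\ge0$, and for the dipolar term it is shown in Appendix~\ref{apE}. The pinning respects these reflections. We use two standard consequences.

The first is the chessboard estimate.\cite{FILS} Let $\mathcal E$ be an event in the slab $0\le n<\ell$. Let $\mathcal E^\infty$ be the event that its reflected copies occur in all $L/\ell$ slabs. Then
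\begin{equation}
{\rm Prob}(\mathcal E)\le{\rm Prob}(\mathcal E^\infty)^{\ell/L}.
\label{chess}
\end{equation}

The second is Gaussian domination.\cite{FSS,FILS} For real $f_{x,n}$, define
\[
Z(f)=\sum_\tau\exp\Big[-\frac{\Jn}{2T}\sum_{x,n}(\tau_{x,n+1}-\tau_{x,n}-f_{x,n})^2-\frac{\tau\cdot U\tau}{2T}\Big].
\]
Then $Z(f)\le Z(0)$. Only the reflections in $X$ are needed for this, because $f$ lives on bonds along $X$. Indeed, each reflection gives $Z(f)^2\le Z(f')Z(f'')$, where $f'$ and $f''$ are reflected halves of $f$ that vanish on the bonds cut. A maximizer with the largest number of vanishing layers must therefore vanish everywhere.

Now prescribe jumps $\tau_{x,n+1}-\tau_{x,n}=\pm2$ on $m$ bonds. Let $f$ equal these jumps on those bonds and zero elsewhere. On the prescribed event, the summand of $Z(f)$ is $z^{-m}$ times that of $Z(0)$. The event thus has probability at most $z^m$. Summing over the positions and signs of the jumps, we find for every set $A$ of chains
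\begin{equation}
{\rm Prob}(\text{each chain of $A$ has a kink inside the slab})\le[2(\ell-1)z]^{|A|}.
\label{kink}
\end{equation}

\subsection{Contours}

Give chain $x$ the label $*$ if it has a kink inside the slab $0\le n<\ell$. Otherwise its label is the common sign of $\varepsilon_x\tau_{x,n}$ in the slab. Call $x$ {\it good} if no $*$ occurs within distance $R$ of $x$ and all labels within distance $r$ of $x$ agree. Two sites are adjacent if $|x-y|=1$. A {\it contour} $\Gamma$ is a connected component of the sites that are not good. Because of the pinning, contours do not wind around the cell, and we may regard them as subsets of $\mathbb Z^2$.

In each component of the complement of $\Gamma$, the sites adjacent to $\Gamma$ form a connected set.\cite{FV} These sites are good, so they share one label, which we call the sign of the component. If a chain does not have the label $+$, it lies in or is enclosed by a contour whose exterior has sign $+$, namely the outermost one.

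Fix such a contour $\Gamma$, and fix the pattern $\omega$ of labels within distance $R+1$ of it. There are at most $3^{(2R+3)^2|\Gamma|}$ patterns. Let $V^\pm$ be the union of the components of sign $\pm$, and let $A$ be the set of chains labeled $*$ in $\omega$. Let $b$ be the number of nearest neighbor pairs in $\Gamma$ with labels $+$ and $-$. We need four facts.
\begin{enumerate}
\item[(a)] $A\subset\Gamma$. The square of radius $R$ about a $*$ contains no good site, and for a $*$ in $A$ this square meets or touches $\Gamma$.
\item[(b)] A site of $V^\pm$ within distance $r+1$ of $\Gamma$ has the label $\pm$, and so does a site of $\Gamma$ adjacent to $V^\pm$. Each is within distance $r$ of a good site with that label.
\item[(c)] $V^-\subset\Lambda$. Start from a site outside $\Lambda$ and move away from $\Lambda$ along a coordinate direction. The sites that are not good form an initial segment of this ray. So a starting point that is not in $\Gamma$ is joined to infinity without meeting $\Gamma$.
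\item[(d)] $|\Gamma|\le(2R+1)^2|A|+(2r+1)^2b$. A site of $\Gamma$ is either within $R$ of $A$, or within $r$ of both members of a pair of nearest neighbors labeled $+$ and $-$. The sites within $r$ of both members form a rectangle with no good site, so the pair lies in $\Gamma$.
\end{enumerate}

Let $\mathcal E_\omega$ be the event that all chains labeled $\pm$ in $\omega$ carry those labels. In the event $\mathcal E_\omega^\infty$, these chains are polarized along their entire length.

\subsection{Removing a Contour}

In this subsection, $C$ denotes constants that do not depend on $r$, $R$, $\ell$, $L$ or the couplings.

\begin{lemma}\label{l3}
There are absolute constants $r$, $R$ and $\kappa,g>0$ such that, whenever $|A|\le\kappa|\Gamma|$,
\begin{equation}
{\rm Prob}(\mathcal E_\omega^\infty)\le2\exp(-gDL|\Gamma|/T).
\end{equation}
\end{lemma}

\begin{proof}
We define two maps $\Phi_\pm$ on $\mathcal E_\omega^\infty$. On $V^-$, replace $\tau$ by $\cT^{\pm1}\tau$. On $\Gamma\setminus A$, set $\tau_{x,n}=\varepsilon_x$. On $V^+\cup A$, change nothing. By (c), the pinning is respected.

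Each map is one to one, because every chain that is lost is polarized with a sign known from $\omega$. Every chain of $V^-$ within distance $R+1$ of $\Gamma$ is polarized, by (a). So the chains that contain kinks are either left alone or moved rigidly, and the exchange energy does not change.

We shall use one counting bound twice. For a given displacement $v$, the number of sites $x$ such that every path from $x$ to $x+v$ meets $\Gamma$ is at most
\begin{equation}
(|v|+1)\,|\Gamma| .
\label{count}
\end{equation}
This follows by translating one fixed path of $|v|+1$ sites.

{\it The chain averages.} Write $s=s^\Gamma+d^++d^-$. Here $s^\Gamma$ equals $s$ on $\Gamma$ and $\pm1$ on $V^\pm$, and $d^\pm$ is supported in $V^\pm$. By (b), $d^\pm$ vanishes within distance $r+1$ of $\Gamma$. Under either map, the new averages are
\[
s'=1+a+d^+-\tilde d^{\,-},
\]
where $a=s-1$ on $A$ and $a=0$ elsewhere, and $\tilde d^{\,-}$ is $d^-$ shifted by $\pm e_1$. Write $E(s)=\frac12B(s,s)$, with $B$ symmetric and bilinear. Translation invariance of $B$ gives
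\begin{align*}
E(s)-E(s')={}&E(s^\Gamma)-E(1+a)+B(s^\Gamma-1,d^+)+B(s^\Gamma+1,d^-)\\
&+B(d^+,d^-+\tilde d^{\,-})-B(a,d^+-\tilde d^{\,-}).
\end{align*}
Each $B$ term involves only pairs of sites at distance greater than $r$, such that every path between them meets $\Gamma$. By Eq.~(\ref{count}), these terms total at most $\epsilon_rD|\Gamma|$ in absolute value. Here $\epsilon_r=CD^{-1}\sum_{|v|>r}|v||\cJ(v)|$ is exponentially small in $r$.

Let $s^0$ be $s^\Gamma$ with its values on $A$ replaced by $+1$. Then
\[
E(s^\Gamma)-E(1+a)\ge E(s^0)-E(1)-CD|A| .
\]
Let $N_v$ be the number of sites with $s^0_x\ne s^0_{x+v}$, so that $E(s^0)-E(1)=\sum_v\cJ(v)N_v$. Following a path of nearest neighbor steps shows that $N_v\le|v_1|N_{(1,0)}+|v_2|N_{(0,1)}$. Also $N_{(1,0)}+N_{(0,1)}\ge b$. Eq.~(\ref{dom}) then gives $E(s^0)-E(1)\ge Db/40$. For both maps, therefore,
\begin{equation}
E(s)-E(s')\ge D\big(b/40-C|A|-\epsilon_r|\Gamma|\big).
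\label{gain}
\end{equation}

{\it The kinks.} Write $\eta=\eta^-+\eta^0$, where $\eta^-$ is supported in $V^-$ and $\eta^0$ in $V^+\cup A$. The map $\Phi_\pm$ replaces $\eta^-$ by $\cT^{\pm1}\eta^-$. Since $\cT$ commutes with $U$, the change of $\frac12\eta\cdot U\eta$, averaged over the two maps, is
\begin{equation}
\eta^0\cdot U\Big(\frac{\cT+\cT^{-1}}{2}-1\Big)\eta^- .
\label{second}
\end{equation}
This involves a second difference of the dipolar kernel. By Appendix~\ref{apE}, it is bounded by $CD|{\bf r}|^{-5}$, summed over periodic images.

After summing along the chains, two chains at displacement $v$ contribute at most $CDL|v|^{-4}$. Only pairs with $|v|>R$ occur, and every path between them meets $\Gamma$. By Eq.~(\ref{count}), the absolute value of Eq.~(\ref{second}) is at most
\begin{equation}
CDL|\Gamma|\sum_{|v|>R}|v|^{-3}\le CDL|\Gamma|/R .
\label{cost}
\end{equation}
For each configuration, at least one of the two maps therefore raises $\frac12\eta\cdot U\eta$ by no more than this amount.

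{\it The constants.} Put $g=1/[320(2r+1)^2]$. First choose $r$ so that $\epsilon_r\le g$. Next choose $R$ so that the factor $C/R$ in Eq.~(\ref{cost}) is at most $g$. Finally, choose $\kappa\le1/[2(2R+1)^2]$ so that $C\kappa\le g$ for the constant in Eq.~(\ref{gain}).

By (d), $b/40\ge4g|\Gamma|$. Eqs.~(\ref{split}), (\ref{gain}) and (\ref{cost}) show that at least one of the two maps lowers $H_\beta$ by $gDL|\Gamma|$ or more. As both maps are one to one, the lemma follows.
\end{proof}

\subsection{Long Range Order}

\begin{proof}[Proof of Theorem~\ref{t2}]
Take $\ell=\lceil MT/D\rceil$, where $M$ is a constant to be fixed. If $|A|\le\kappa|\Gamma|$, Lemma~\ref{l3} and Eq.~(\ref{chess}) give
\[
{\rm Prob}(\mathcal E_\omega)\le2e^{-gM|\Gamma|}.
\]
If $|A|>\kappa|\Gamma|$, we use Eq.~(\ref{kink}) instead. The assumption $Tz\le cD$ gives $2(\ell-1)z\le2Mc$, and there are at most $2^{|\Gamma|}$ choices of $A$.

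The number of connected sets of size $m$ that contain or enclose a given site is at most $C_0^m$, for an absolute constant $C_0$. When $2Mc\le1$, the probability that a given chain does not have the label $+$ is thus at most
\begin{equation}
\sum_{m\ge1}C_0^m\Big[2\cdot3^{(2R+3)^2m}e^{-gMm}+2^m(2Mc)^{\kappa m}\Big].
\end{equation}
Choosing $M$ large and then $c$ small makes this at most $1/4$. Hence $\langle\varepsilon_x\tau_{x,0}\rangle\ge1/2$ for every $x$. The reflections carry this bound to every $n$, so $\langle\Psi\rangle_{\rm pin}\ge1/2$.

It remains to remove the pinning. Add the term $-\epsilon L^3\Psi$ to $H_\beta$. Let $Z(\epsilon)$ and $Z_{\rm pin}(\epsilon)$ be the partition functions without and with pinning.

Only $O(L^2)$ spins are pinned. Resetting them to their pinned values is a map that is at most $2^{O(L^2)}$ to one. It changes the exchange energy by $O(L^2)$ and, by Eq.~(\ref{Ubound}), the dipolar energy by $O(L^{5/2})$. Thus $\ln Z(0)\le\ln Z_{\rm pin}(0)+o(L^3)$. Convexity in $\epsilon$, together with $Z(\epsilon)\ge Z_{\rm pin}(\epsilon)$, gives
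\[
\frac{\epsilon L^3}{T}\langle\Psi\rangle_\epsilon\ge\ln\frac{Z(\epsilon)}{Z(0)}\ge\ln\frac{Z_{\rm pin}(\epsilon)}{Z_{\rm pin}(0)}-o(L^3)\ge\frac{\epsilon L^3}{2T}-o(L^3).
\]
So $\liminf_{L\to\infty}\langle\Psi\rangle_\epsilon\ge1/2$ for every $\epsilon>0$, while $\langle\Psi\rangle_0=0$ by symmetry.
\end{proof}

\section{Conclusion}
\label{concl}

For every $\Jn\ge0$, the highest ordering temperature of the dipolar spin ice model is given by $Te^{-2\Jn/T}\sim D$, up to absolute constants. A saturating $[110]$ field attains this scale. In particular, neither frustration between the $\beta$ chains nor the Coulomb interaction between their kinks prevents ${\bf q}=X$ order.

At large $\Jn/D$, the temperature $T_{\max}$ exceeds $D$ by an unbounded factor, although the order is caused by the dipolar term. It also falls below the mean-field temperature by an unbounded factor. This leaves room for a spin ice regime, which we have established in the thermodynamic limit with the full interaction.

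These results fall short of a complete proof of the picture in Ref.~\onlinecite{MEHG} in three respects.
\begin{enumerate}
\item Dy$_2$Ti$_2$O$_7$ and Ho$_2$Ti$_2$O$_7$ have $\Jn<0$. Reflection positivity then fails, and our theorems do not apply. Theorem~\ref{t3} requires a dipolar coupling much weaker than the exchange.
\item We have not proved that the zero-field transition exists or that it is first order. In zero field, Eq.~(\ref{main}) is only an upper bound, and it lies far above the simulated transition temperature.
\item Theorem~\ref{t2} is proved in the saturating limit, and not at finite field. The constant $c$ produced by the proof is very small, and we have not evaluated it.
\end{enumerate}

\appendix

\section{Ewald Sum}
\label{apE}

For a cell of volume $V$, the Ewald potential is $G({\bf r})=(4\pi/V)\sum_{{\bf k}\ne0}e^{i{\bf k}\cdot{\bf r}}/k^2$. We need three of its properties.

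{\it Bound on the spectrum.} We follow the smearing argument of Onsager and Griffiths.\cite{Onsager} Replace each moment $\mu f_i\hat z_i$, where $\mu^2=Dr_{\rm nn}^3$, by a uniformly magnetized ball of radius $r_{\rm nn}/2$. The balls do not overlap. The second derivatives of $G$ are harmonic away from the periodic images of the origin, so the mean value theorem shows that $U_{ij}$ is unchanged for $i\ne j$.

Define $U_{ii}$ by the self-interaction of a ball. If ${\bf M}$ is the resulting magnetization density, then
\[
f\cdot Uf=\frac{4\pi}{V}\sum_{{\bf k}\ne0}|\hat{\bf k}\cdot{\bf M}_{\bf k}|^2 .
\]
This is nonnegative. By Parseval's identity, it is at most
\[
4\pi\int|{\bf M}|^2=\frac{3\mu^2}{(r_{\rm nn}/2)^3}\sum_if_i^2=24D\sum_if_i^2 ,
\]
which proves Eq.~(\ref{Ubound}). A boundary term\cite{DeLeeuw} adds a ${\bf k}=0$ contribution with a demagnetizing factor between 0 and 1, and obeys the same bound. Theorems~\ref{t1} and \ref{t3} therefore hold with such a term as well.

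{\it Reflection positivity.} This is the argument of Refs.~\onlinecite{FILS,FS}, applied to the $\beta$ chains. Replace $k^2$ by $k^2+m^2$ and include ${\bf k}=0$, calling the result $G_m$. Its second derivatives tend to those of $G$ as $m\to0$.

At transverse wave vector ${\bf p}$, put $\Omega=(p^2+m^2)^{1/2}$. Consider two points with coordinates $X$ and $-X'$, where $0<X,X'<L/2$. The corresponding Fourier component of $G_m$ is a positive multiple of
\[
e^{-\Omega X}e^{-\Omega X'}+e^{-\Omega(L/2-X)}e^{-\Omega(L/2-X')},
\]
which is a positive semidefinite kernel.

The map $\tau_{x,n}\to\tau_{x,-1-n}$ preserves $S_X$ and reverses $S_Z$. It therefore sends the charge density $-{\bf S}\cdot\nabla\delta$ of each dipole to minus its mirror image. So minus the interaction between the two halves of the cell is a positive semidefinite form in the spins of one half and the reflected spins of the other. This property survives the limit $m\to0$, and it implies reflection positivity.\cite{FILS}

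{\it Second differences.} The fourth derivatives of $1/r$ decay as $r^{-5}$, so their sum over periodic images converges absolutely. This sum has the same Fourier coefficients as the corresponding derivative of $G$, including the vanishing one at ${\bf k}=0$. The two therefore agree. Taylor's formula now bounds a second difference of $\nabla\nabla G$ along $(1,1,\sqrt2)$ by a constant times the image sum of $|{\bf r}|^{-5}$, provided that all images have $|{\bf r}|\ge4$. This condition holds in Eq.~(\ref{second}).

\section{Zeros of the Tetrahedron Polynomial}
\label{apP}

We prove Lemma~\ref{l1} using the Grace--Walsh--Szeg\H{o} theorem.\cite{RS} Let a polynomial be symmetric and of degree at most one in each variable. The theorem states that if all its arguments lie in an open half-plane, they can be replaced by one common point of that half-plane without changing its value.

{\it Half-planes.} With $\xi=y+1/y$,
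\[
P(y,y,y,y)/y^2=z^4\xi^2+4z\xi+6-2z^4 .
\]
The discriminant of this quadratic is $8z^2(1-z^2)^2(2+z^2)\ge0$. Its value at $\xi=-2$ is $2(3-4z+z^4)\ge0$, and its minimum lies at $\xi=-2/z^3\le-2$. Both roots are therefore at most $-2$, and all zeros in $y$ are negative. Hence $P\neq0$ when all four variables lie in one half-plane $\{|\arg y-\psi|<\pi/2\}$ with $|\psi|\le\pi/2$.

{\it Reduction to two rays.} The sector $\mathcal S$ is the union of the two half-planes with $\psi=\pm\theta$. Suppose that $P$ has a zero in $\mathcal S^4$. Applying the theorem to the variables in each half-plane separately gives a zero in $\mathcal S^2$ of
\[
F(s,t)=P(s,t,t,t)\qquad\text{or}\qquad F(s,t)=P(s,s,t,t).
\]

Consider the constant and leading coefficients of $F$ in either variable. They are polynomials in the other variable, of full degree and with positive coefficients. By Hurwitz's theorem and the half-plane result, they vanish only on the negative axis. The zeros of $F$ in the closed sector thus stay away from $0$ and $\infty$. We can therefore choose a zero that minimizes $\varphi=\max(|\arg s|,|\arg t|)$.

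Both arguments must have absolute value $\varphi$. Otherwise we could reduce the larger one slightly and follow the root in the other variable continuously. The half-plane result shows that $\varphi\ge\pi/2$ and that the two arguments have opposite signs. After complex conjugation if necessary,
\[
\arg t=-\arg s=\varphi,\qquad\cos\varphi=-\gamma z,\qquad0\le\gamma\le2/5 .
\]
We now exclude both cases.

{\it The case $P(s,t,t,t)$.} Here $F=P_0(t)+sP_1(t)$, with
\[
P_0=z^4+3zt+3t^2+zt^3,\qquad P_1=z+3t+3zt^2+z^4t^3 .
\]
At a zero, $e^{i\varphi}P_0\overline{P_1}=-|s||P_1|^2$ is real. Put $\xi=|t|+1/|t|\ge2$ and $u=z^2$. Expanding the product gives
\[
\frac{{\rm Im}\,(e^{i\varphi}P_0\overline{P_1})}{z|t|^3\sin\varphi}
=\xi\big[u^2\xi^2-6\gamma u\xi+12\gamma^2u+6(1-u^2)\big]-8\gamma^3u^2-2\gamma(1-u)(9+u+u^2+u^3).
\]
Since $u^2\xi^2-6\gamma u\xi\ge-9\gamma^2$, the square bracket is at least $(1-u)(6+6u-9\gamma^2)+3\gamma^2u$, which is positive. Using $\xi\ge2$ and $u<1$, the right-hand side is at least
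\[
(1-u)\big[12-18\gamma^2-18\gamma+(12-6\gamma)u\big]+2\gamma^2u(3-4\gamma).
\]
This is positive for $\gamma\le2/5$, which is a contradiction.

{\it The case $P(s,s,t,t)$.} Write $s=e^{a-b-i\varphi}$ and $t=e^{a+b+i\varphi}$, with $a$ and $b$ real. Put $p=\cosh a\ge1$ and $q=\cosh(b+i\varphi)$. Then
\[
\frac{F}{4st}=q^2+2zpq+z^4p^2+\frac{1-z^4}{2}.
\]

If $b\ne0$, then $q$ is a nonreal root of a real quadratic. Hence ${\rm Re}\,q=-zp$ and $|q|^2=z^4p^2+(1-z^4)/2\le p^2$. On the other hand, ${\rm Re}\,q=-\gamma z\cosh b$ and $|q|^2\ge\cosh^2b-1$. It follows that $\cosh^2b\le2p^2$ and $\gamma=p/\cosh b\ge1/\sqrt2$, a contradiction.

If $b=0$, then $q=-\gamma z$. Minimizing over real $p$ gives
\[
\frac{F}{4st}\ge(1-z^2)\Big[\frac{1+z^2}{2}-\gamma^2\Big]>0 .
\]
This proves Lemma~\ref{l1}.

\section{Couplings Between Chains}
\label{apJ}

Sums of this kind were evaluated in Ref.~\onlinecite{McClarty}. We derive them here with explicit bounds.

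Consider the field that a polarized chain exerts on a spin of another chain. The $XZ$ component of the dipolar tensor is odd in $X$, so it cancels in the sum over $n$. The $XX$ component enters with weight $2/3$. The $ZZ$ component enters with weight $(-1)^n\varepsilon_v/3$, where $v$ is the displacement between the chains and $n$ is the separation along them. The result is the same for every spin of the second chain. The same cancellation holds within one chain.

Thus $U$ preserves the space of configurations that are constant on each chain, and hence also its orthogonal complement. This gives the form of Eq.~(\ref{split}). We choose the diagonal of $U$ so that the term $v=0$ is absent.

Poisson summation gives
\[
\sum_n\frac{e^{ik_0X_n}}{(X_n^2+\rho^2)^{1/2}}=2\sum_{k\in k_0+2\pi\mathbb Z}e^{i(k_0-k)X}K_0(|k|\rho),\qquad X_n=X+n,
\]
where $K_\nu$ is the modified Bessel function. We use $k_0=0$ for the $XX$ component, where the derivatives remove the term $k=0$, and $k_0=\pi$ for the $ZZ$ component. Since only nonzero $k$ contribute, the Ewald sum reduces to a convergent sum over transverse images. Taking the derivatives at $X=0$, we obtain
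\begin{equation}
\cJ(v)=\frac{2\pi^2D}{3}\Big\{\sum_{m\ {\rm odd}}m^2\big[K_0(\pi m\rho)+\cos2\vartheta\,K_2(\pi m\rho)\big]-4\varepsilon_v\sum_{m\ {\rm even}}m^2K_0(\pi m\rho)\Big\}.
\end{equation}
Here $m\ge1$. The distance between the chains is given by $\rho^2=3v_1^2+3v_2^2-2v_1v_2\ge\frac83|v|^2$, and $\vartheta$ is the angle between their separation and the $Z$ axis.

With $Q(x)=\sqrt{\pi/2x}\,e^{-x}$, we use the standard bounds
\[
Q\Big(1-\frac1{8x}\Big)\le K_0\le Q\le K_1\le Q\Big(1+\frac1x\Big)\le K_2\le Q\Big(1+\frac3x+\frac3{x^2}\Big).
\]
There are three cases.
\begin{enumerate}
\item For nearest neighbors, $\rho=\sqrt3$, $\cos2\vartheta=1/3$ and $\varepsilon_v=-1$. Every term is positive. Since $Q(\pi\sqrt3)>0.00232$, the term $m=1$ alone gives $\cJ(e_1)>0.02D$.
\item For $v=\pm(1,1)$, $\rho=2$ and $\cos2\vartheta=-1$. Using $K_2-K_0=2K_1/x$, the terms $m=1$ and $m=2$ are at most $0.00227D$ and $0.00014D$ in size. The remaining terms total less than $10^{-6}D$. Hence $|\cJ(v)|<0.0025D$.
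\item All other vectors have $\rho\ge\sqrt8$. For them, $K_0(\pi\rho)+K_2(\pi\rho)<e^{-\pi\rho}$, and the terms $m\ge2$ in the braces total less than $0.001e^{-\pi\rho}$. Hence $|\cJ(v)|\le7De^{-\pi\rho}$.
\end{enumerate}
The contributions to $\sum'_v|v_1||\cJ(v)|/D$ are therefore bounded as follows.
\begin{center}
\begin{tabular}{lcl}
vectors & distance & bound \\ \hline
$\pm(1,1)$ & $\rho=2$ & $0.0050$\\
$\pm(1,-1)$ & $\rho=\sqrt8$ & $0.0020$\\
the 16 vectors with $|v|=2$ & $\rho\ge\sqrt{11}$ & $0.0068$\\
$|v|=j\ge3$, with $8j$ vectors for each $j$\quad & \quad$\pi\rho\ge5.13j$\quad & $0.0002$
\end{tabular}
\end{center}
The total is at most $0.014$. The left-hand side of Eq.~(\ref{dom}) is thus at least $0.026D$, which exceeds $D/40$.

\end{document}
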